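\documentclass[reqno,11pt]{amsart}
\usepackage{a4wide,amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\rr{\mathbb R}
\def\TT{\mathbb T}
\def\A{\mathcal A}
\def\C{\mathcal C}
\newcommand{\step}[1]{\vskip8pt{\bf #1.-}}

\begin{document}

\title[Fast diffusion: Wasserstein Contraction without Geodesic Convexity]{Fast diffusion: Wasserstein Contraction without Geodesic Convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The fast diffusion equation $\partial_t u=\Delta u^m$ on $\rr^d$ contracts the quadratic Wasserstein distance only under McCann's condition $m\ge 1-1/d$. We determine what replaces this property for $1-2/d<m<1-1/d$. After any positive waiting time, two arbitrary solutions contract in self-similar variables, up to a universal constant. The rate is the spectral gap computed by Denzler and McCann for the linearization at the Barenblatt profile, and it is optimal. When the flow preserves finite second moments, we also find its modulus of continuity with respect to the initial measure, up to constants: it is H\"older of exact order $2-d(1-m)$. In this range, the Wasserstein convergence rate predicted by Denzler and McCann follows for every initial measure with finite second moment.
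\end{abstract}

\footnote{Date: December 2026. Mathematics Subject Classification: 35B35, 35B40, 35K67, 49Q22. Keywords: fast diffusion, optimal transport, contraction, spectral gap.}

\medskip

This note concerns the fast diffusion equation
\begin{equation}\label{eq}
\frac{\partial u_t}{\partial t}=\Delta u_t^m,\qquad t>0,\ x\in\rr^d,
\end{equation}
for $d\ge2$ and $1-2/d<m<1$. We use the exponents
$$
k=\frac1{1-m},\qquad p=2k-d>0,\qquad \beta=\frac kp=\frac1{2-d(1-m)}.
$$
Every finite nonnegative measure $\mu$ is the initial trace of exactly one nonnegative solution $u_t=S_t\mu$. For $t>0$ this solution is smooth, positive and bounded, has the same mass as $\mu$, and depends continuously on $\mu$ for narrow convergence. The comparison principle holds, even for data which are only locally integrable. We refer to \cite{HP,Pierre,DK,Vaz} for these facts. The Barenblatt solution $B_t=S_t\delta_0=t^{-d\beta}B_1(t^{-\beta}\,\cdot)$ is given by
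\begin{equation}\label{bar}
mB_t^{m-1}(x)=\frac{|x|^2}{2pt}+c_{d,m}\,t^{d/p},
\end{equation}
and its finite moments are those of order less than $p$. For probability measures $\mu,\nu$ we let
$$
W_2(\mu,\nu)^2=\inf_\pi\iint|y-x|^2\,d\pi(x,y)\in[0,+\infty],
$$
the infimum being over their couplings. Those with finite second moment form the space $\mathcal P_2(\rr^d)$.

F.~Otto \cite{Otto} showed that \eqref{eq} is the gradient flow of the entropy $-k\int u^m$ for $W_2$. This entropy is geodesically convex if and only if $m\ge1-1/d$, that is $p\ge d$, by the work of R.~J.~McCann \cite{McC}. In that case
\begin{equation}\label{contraction}
W_2(u_t,v_t)\le W_2(u_s,v_s),\qquad 0\le s\le t,
\end{equation}
see \cite{Otto,CMV,AGS}. F.~Bolley and J.~A.~Carrillo \cite{BC} proved the converse, for general nonlinearities on a ball: contraction forces McCann's condition. The exponents $q$ for which the porous medium equation contracts $W_q$ were recently found by F.~Huang and Z.~Liu \cite{HL}. Stability estimates under negative curvature, again for porous medium equations, are in \cite{DMO}.

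When $p<d$ the gradient flow theory does not apply: R.~J.~McCann and D.~Slep\v cev \cite{MS} showed that the entropy is not displacement semiconvex, even near equilibrium. J.~Denzler and R.~J.~McCann \cite{DM} nevertheless found that the formal Wasserstein Hessian at the Barenblatt profile has a spectral gap for all $p>0$. From it they predicted the rate of convergence in $W_2$ for data with finite second moment. The passage from this linearization to the nonlinear flow was later carried out in other topologies, namely relative entropy \cite{BBDGV,BDGV} and relative uniform norms \cite{CV,KM,DKM}. The sharp rates in these works compare a solution with a Barenblatt solution, under assumptions on the tails of the datum.

In this note we show that the spectral gap governs the Wasserstein distance between \emph{any} two solutions, with no assumption on tails, on moments or on closeness to equilibrium. To our knowledge, no substitute for \eqref{contraction} was available in this range.

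\begin{theorem}\label{th1}
Let $1-2/d<m<1-1/d$, that is $0<p<d$, and set
$$
\gamma=\beta-1=\frac{d-p}{2p}\quad\text{if }p\ge2,\qquad\qquad
\gamma=\frac{4d-4-p^2}{8p}\quad\text{if }p\le2 .
$$
There is a constant $C=C(d,m)$ such that any two solutions of \eqref{eq} with unit mass satisfy
\begin{equation}\label{main}
W_2(u_t,v_t)\le C\Big(\frac ts\Big)^{\gamma}\,W_2(u_s,v_s),\qquad 0<s\le t .
\end{equation}
If $\gamma$ is replaced by a smaller number, then \eqref{main} fails for every $C$.
\end{theorem}

The rescaled densities $\tilde u_t=t^{d\beta}u_t(t^\beta\,\cdot)$ solve the usual nonlinear Fokker--Planck equation in the time variable $\beta\log t$. For them \eqref{main} reads
$$
W_2(\tilde u_t,\tilde v_t)\le C\,e^{-\Lambda\,\beta\log(t/s)}\,W_2(\tilde u_s,\tilde v_s),\qquad
\Lambda=\begin{cases}2-d(1-m)&\text{if }p\ge2,\\ (p+2)^2/(8k)&\text{if }p\le2 .\end{cases}
$$
This $\Lambda$ is the spectral gap of \cite{DM}, see also \cite{BDGV}, normalized so that translations have eigenvalue $1$. It is the eigenvalue of dilations when $p>2$, and the bottom of the continuous spectrum when $p\le2$.

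Since $\gamma>0$, estimate \eqref{main} degenerates as $s\to0$. Our second result describes the dependence on the initial measure. We take $p>2$, that is $m>d/(d+2)$. For $p\le2$ every solution leaves $\mathcal P_2(\rr^d)$ at once, because it is bounded below by a multiple of $(1+|x|)^{-d-p}$. For $t,\delta>0$ and $\sigma\ge0$ we let
$$
\omega_t(\delta,\sigma)=\sup\big\{W_2(S_t\mu,S_t\nu):\ \mu,\nu\in\mathcal P_2(\rr^d),\ W_2(\mu,\nu)\le\delta,\ \mathrm{Var}(\mu)\le\sigma^2\big\}.
$$

\begin{theorem}\label{th2}
Let $d/(d+2)<m<1-1/d$, that is $2<p<d$, and set $\Theta=t^{1/2}(\sigma+t^\beta)^{1-1/(2\beta)}$. There are positive constants $c,C$, depending only on $d$ and $m$, such that
$$
c\,\big(\delta+\Theta^{1-1/\beta}\delta^{1/\beta}\big)\le\omega_t(\delta,\sigma)\le C\,\big(\delta+\Theta^{1-1/\beta}\delta^{1/\beta}\big).
$$
In particular $S_t$ is H\"older continuous of order $1/\beta=2-d(1-m)$ on bounded subsets of $\mathcal P_2(\rr^d)$, and of no higher order.
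\end{theorem}

Taking one of the two measures to be $\delta_0$, so that $\sigma=0$ and $\Theta=t^\beta$, we obtain the rate predicted in \cite{DM}. The data $\mu=B_\tau$ show that it is optimal.

\begin{corollary}
Let $m$ be as in Theorem \ref{th2}, let $\mu\in\mathcal P_2(\rr^d)$ and $\delta^2=\int|x|^2d\mu$. Then $u_t=S_t\mu$ satisfies $W_2(\tilde u_t,B_1)\le C(d,m)\,\delta^{1/\beta}/t$ for all $t\ge\delta^{1/\beta}$.
\end{corollary}

As in \cite{OW,AMS,HL}, we evolve a whole curve of initial data and measure its speed with the adjoint of the linearized equation. Two things are new. First, we estimate the Laplacian of the adjoint solution, which gives the rate $\Lambda$ for the linearization around every solution. Second, the curves are not geodesics, along which mass may split into concentrated pieces. We construct curves in which mass only moves after it has been spread to a suitable scale.

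We shall use the following known bounds. The function $a=mu_t^{m-1}$ solves $\partial_ta=a\Delta a-k|\nabla a|^2$. On $\rr^d$ and on flat tori it satisfies the Aronson--B\'enilan inequality $\Delta a\le d/(pt)$ and the B\'enilan--Crandall inequality $\partial_ta\ge-a/t$, see \cite{AB,BeC,Vaz}. Combining them gives
\begin{equation}\label{AB}
\Delta a\le\frac d{pt},\qquad |\nabla a|^2\le\frac{2a}{pt},\qquad -\frac{d\beta}t\,u_t\le\frac{\partial u_t}{\partial t}\le\frac kt\,u_t .
\end{equation}
The local smoothing estimate of M.~A.~Herrero and M.~Pierre \cite{HP} implies
\begin{equation}\label{HPb}
S_t\mu(x)\le C\,t^k\,\mathrm{dist}(x,\mathrm{supp}\,\mu)^{-2k}.
\end{equation}
Finally, the scaling $u\mapsto R^du_{R^{1/\beta}t}(Rx)$ preserves solutions and their mass, and divides distances by $R$. Unless otherwise stated, $c$ and $C$ depend only on $d$ and $m$.

\medskip

{\bf Proof of Theorem \ref{th1}.}

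Steps 1 to 3 set up tools which also serve for Theorem \ref{th2}. We prove \eqref{main} in Steps 4 to 6, and its optimality in Step 7.

\step{Step 1: The adjoint equation} Fix $T>0$ and a torus $\TT=\rr^d/L\mathbb Z^d$. No constant will depend on $L$. Let $\rho_t$ solve \eqref{eq} on $\TT$ with a smooth positive datum $\rho$, and let $a=m\rho_t^{m-1}$. Let $\phi$ be a smooth solution of the backward problem
$$
\partial_t\phi+a\Delta\phi=0\quad\text{on }[0,T]\times\TT,\qquad \int\rho_T|\nabla\phi_T|^2\le1 .
$$
We call $\phi_0$ a \emph{test function for $\rho$}. We write $\zeta=\Delta\phi$, so that $\partial_t\zeta+\Delta(a\zeta)=0$, and
$$
N(t)=\int\rho_t|\nabla\phi|^2,\qquad E(t)=\int\rho_t^m\zeta^2 .
$$
We claim that
\begin{gather}
N(t)\le C\,(T/t)^{2\gamma},\qquad 0<t\le T,\label{A1}\\
\Big|\int F\,\Delta\phi_0\Big|\le C\Big(\frac1T\int\rho_T^m\Big)^{1/2}\qquad\text{for all continuous $F$ with }|F|\le\rho^m .\label{A2}
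\end{gather}

For any smooth weight $h$, an integration by parts gives
\begin{equation}\label{weight}
\frac d{dt}\int h|\nabla\phi|^2=\int\partial_th\,|\nabla\phi|^2+2\int a\zeta\,(h\zeta+\nabla h\cdot\nabla\phi).
\end{equation}
Take $h=\rho_t$. By \eqref{AB} we have $\partial_t\rho_t\ge-C\rho_t/t$ and $a|\nabla\rho_t|^2\le C\rho_t^2/t$. Young's inequality then yields $N'\ge mE-CN/t$. Hence $N\le C$ on $[T/2,T]$ and $\int_{T/2}^TE\le C$, so that
$$
E(t_1)\le C/T\qquad\text{for some }t_1\in[T/2,T].
$$
Integrating by parts again in \eqref{weight}, with $\partial_t\rho_t=\Delta\rho_t^m$ and $a\nabla\rho_t=\nabla\rho_t^m$, we also obtain
\begin{equation}\label{bochner}
N'=2\int\rho_t^m\big(|\nabla^2\phi|^2-(1-m)\zeta^2\big)\ge-2E .
\end{equation}

We now estimate $E$. Since $\partial_t\rho_t^m=a\Delta\rho_t^m$,
\begin{equation}\label{Eprime}
E'=\int\rho_t^m\big(\Delta(a\zeta^2)-2\zeta\Delta(a\zeta)\big)=\int\rho_t^m\big(2a|\nabla\zeta|^2-\zeta^2\Delta a\big).
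\end{equation}
Let $\ell\in[0,1/2]$. Expand $\int\rho_t^ma\,|\nabla\zeta+\ell\zeta\nabla a/a|^2\ge0$ and use that $\rho_t^m$ is a multiple of $a^{1-k}$. This gives
$$
\int\rho_t^ma|\nabla\zeta|^2\ge\int\rho_t^m\zeta^2\Big(\ell\,\Delta a-\ell(k-1+\ell)\frac{|\nabla a|^2}a\Big).
$$
Therefore, by \eqref{AB},
$$
E'\ge-\frac{(1-2\ell)d+4\ell(k-1+\ell)}{pt}\,E=-\frac{d+2\ell(p-2)+4\ell^2}{pt}\,E .
$$
The choice $\ell=(2-p)_+/4$ leads to $E'\ge-(2\gamma+1)E/t$. Thus $E(t)\le CT^{-1}(T/t)^{2\gamma+1}$ for $t\le t_1$. As $\gamma>0$, integrating \eqref{bochner} between $t$ and $t_1$ proves \eqref{A1}.

For \eqref{A2}, solve $\partial_tw=a\Delta w$ with $w_0=F$. The maximum principle gives $|w|\le\rho_t^m$, and $\int w\zeta$ is constant in time. Hence $|\int F\zeta_0|^2\le E(t_1)\int\rho_{t_1}^m$. Since $\int\rho_t^m$ is nondecreasing in $t$, this proves \eqref{A2}.

\step{Step 2: Curves of initial data} From now on, an integrable function on $\rr^d$ is sent to $\TT$ by summing its translates, and test functions are viewed as periodic functions on $\rr^d$. Let $\rho^\theta$, $0\le\theta\le1$, be positive probability densities on $\rr^d$ whose periodizations form a $C^1$ curve in every $C^j(\TT)$. We say that this curve has \emph{speed at most $V(\theta)$} if, for all large $L$, all $\theta$ and all test functions $\phi_0$ for $\rho^\theta$,
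$$
\Big|\int_{\rr^d}\phi_0\,\partial_\theta\rho^\theta\Big|\le V(\theta).
$$
In that case
\begin{equation}\label{length}
W_2(S_T\rho^0,S_T\rho^1)\le\int_0^1V(\theta)\,d\theta .
\end{equation}

Indeed, let $\rho^\theta_t$ be the solution on $\TT$. Its derivative $\dot\rho_t=\partial_\theta\rho_t^\theta$ solves $\partial_t\dot\rho=\Delta(a\dot\rho)$, so $\int\phi\,\dot\rho$ is constant in time. Solve $-\nabla\cdot(\rho^\theta_T\nabla\psi)=\dot\rho_T$ and take $\phi_T$ proportional to $\psi$. We find $\int\rho_T^\theta|\nabla\psi|^2\le V(\theta)^2$. Since $\nabla\psi$ is a velocity field for the curve $\theta\mapsto\rho_T^\theta$, this proves \eqref{length} on $\TT$.

By comparison, the periodic solution $\rho_T^\theta$ is larger than $S_T\rho^\theta$, and it has mass $1$ on the cube $[-L/2,L/2)^d$. Its restriction to this cube therefore converges to $S_T\rho^\theta$ in $L^1(\rr^d)$ as $L\to\infty$. The optimal couplings on $\TT$ are then tight in $\rr^{2d}$. On any compact set the distance of $\TT$ is the Euclidean one for large $L$, so \eqref{length} follows by lower semicontinuity.

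All curves below have the required regularity. They are built from smooth kernels with radii bounded below and from solutions at positive times. By \eqref{AB}, a solution is comparable to a constant on parabolic cylinders of size $c\sqrt{ta}$. Interior estimates then give $|\nabla^ju_t|\le C_j(ta)^{-j/2}u_t$, and $a$ is bounded below, so its periodization is smooth.

\step{Step 3: The initial layer} Estimate \eqref{A1} says nothing at $t=0$. We extend it to that time when the datum has a regular minorant. Fix $\tau>0$, $K\ge1$ and $\alpha\in(0,1]$ with $2\gamma\alpha<1$. Consider smooth functions $0\le h_i\le g_i$ on $\rr^d$, and let $g=\sum g_i>0$ and $h=\sum h_i>0$. The sums may also be integrals over $i$. Assume that for each $i$
\begin{equation}\label{hyp}
g^{m-1}(\Delta g_i^m)_-\le\frac K\tau\,g_i^m,\qquad g^{m-1}|\nabla h_i|^2\le\frac K\tau\,h_i^{2-\alpha}g_i^\alpha .
\end{equation}
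We claim that, if $\rho\ge g/K$, every test function for $\rho$ satisfies
\begin{equation}\label{layer}
\int h\,|\nabla\phi_0|^2\le C\,(1+T/\tau)^{2\gamma},\qquad C=C(d,m,K,\alpha).
\end{equation}

Changing $K$ and decreasing $\tau$, we may assume that $\rho\ge g$ and $\tau\le T$. Adding all translates to the family increases $g$ and so preserves \eqref{hyp}. We may therefore work on $\TT$. By the Cauchy--Schwarz inequality $|\nabla g|^2/g\le\sum|\nabla g_i|^2/g_i$, and likewise for $h$. With H\"older's inequality, \eqref{hyp} gives
$$
\Delta g^m\ge g^{m-1}\sum g_i^{1-m}\Delta g_i^m\ge-\frac K\tau\,g,\qquad
g^{m-1}\frac{|\nabla h|^2}h\le\frac K\tau\,h^{1-\alpha}g^\alpha .
$$
By the first inequality $(1-Kt/\tau)g$ is a subsolution of \eqref{eq} for $t<\tau/K$. So $\rho_t\ge g/2$ and $a\le Cg^{m-1}$ for $t\le\tau_1=\tau/(2K)$. On this interval \eqref{weight} shows that $H=\int h|\nabla\phi|^2$ satisfies
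$$
H'\ge-\frac12\int a\,\frac{|\nabla h|^2}h\,|\nabla\phi|^2\ge-\frac C\tau\,H^{1-\alpha}N^\alpha .
$$
By \eqref{A1} we get $(H^\alpha)'\ge-C\tau^{-1}(T/t)^{2\gamma\alpha}$, which is integrable at $t=0$. Since $H(\tau_1)\le2N(\tau_1)$, this proves \eqref{layer}.

\step{Step 4: Averaging at the natural scale} We turn to \eqref{main}. By scaling we take $s=1$, and we let $T=t-1>0$. We write $u=u_1$, $v=v_1$ and $b=u+v$, and we assume that $\delta=W_2(u,v)$ is finite. Let $\pi$ be an optimal coupling of $u$ and $v$, and let $\mu^\theta$ be the law of $X_\theta=(1-\theta)x+\theta y$ under $\pi$. We shall join $u$ to $b/2$ by a bounded number of curves with speed at most $C\delta t^\gamma$. By \eqref{length} and symmetry, this proves \eqref{main}.

For $f\in\{u,v,b\}$ set $\lambda_f=c_0f^{-1/(2k)}$, which is bounded below. By \eqref{AB} we can fix $c_0=c_0(d,m)$ so that $\lambda_u$ and $\lambda_v$ are $\frac18$-Lipschitz. Then so is $\lambda_b$, because $\lambda_b^{-2k}=\lambda_u^{-2k}+\lambda_v^{-2k}$.

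Let $\kappa$ be the probability density proportional to $\exp(-1/(1-|z|^2))$ on the unit ball, and let $\kappa_r=r^{-d}\kappa(\cdot/r)$. Given a $\frac14$-Lipschitz function $\lambda$ with $\inf\lambda>0$, we define the mutually adjoint operators
$$
\A_\lambda f(x)=\int\kappa(z)f\big(x+\lambda(x)z\big)\,dz,\qquad \C_\lambda\omega=\int\kappa_{\lambda(x)}(\cdot-x)\,d\omega(x).
$$
As $\lambda$ is comparable to $\lambda(x)$ on the ball $B(x,\lambda(x))$, we have
\begin{equation}\label{Cbounds}
\C_\lambda(\lambda^{-2k})\le C\lambda^{-2k},\qquad \C_\lambda\omega(x)\ge c\,\lambda(x)^{-d}\,\omega\big(B(x,\lambda(x)/2)\big).
\end{equation}

Let $f\in\{u,b\}$ and let $\omega$ be a probability measure. Suppose that $g=f+\C_\lambda\omega$ satisfies $g\ge c\lambda^{-2k}$ and that $\rho\ge cg$. Then every test function for $\rho$ satisfies
\begin{equation}\label{key}
\int f\,|\nabla\phi_0|^2+\int\big(\A_\lambda|\nabla\phi_0|\big)^2\,d\omega\le C\,t^{2\gamma}.
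\end{equation}
To see this, apply Step 3 with $\tau=1$ and any admissible $\alpha$. The family contains $g_i=h_i=u$, and also $g_i=h_i=v$ if $f=b$. These members satisfy \eqref{hyp} by \eqref{AB}. The other members, integrated against $d\omega(x)$, are
$$
g_x=\kappa_{\lambda(x)}(\cdot-x),\qquad h_x=g_x\,\kappa\big((\cdot-x)/\lambda(x)\big)/\max\kappa .
$$
They satisfy \eqref{hyp} because $g^{m-1}\le C\lambda(x)^2$ on their support, while $\Delta\kappa^m\ge-C\kappa^m$ and $|\nabla\log\kappa|^2\le C\kappa^{-\alpha}$. Finally $(\A_\lambda|\nabla\phi_0|)^2(x)\le C\int h_x|\nabla\phi_0|^2$, so \eqref{key} follows from \eqref{layer}.

\step{Step 5: Creating a common background} Set
$$
\chi=(\lambda_u-2\lambda_v)_+,\qquad \lambda_\theta=\lambda_u-\theta\chi=(1-\theta)\lambda_u+\theta\min(\lambda_u,2\lambda_v),\qquad 0\le\theta\le1 .
$$
Each $\lambda_\theta$ is $\frac14$-Lipschitz. The function $\chi$ is $\frac38$-Lipschitz, and $u\le2^{-2k}v$ where $\chi>0$. Hence $\chi_R=\min(\chi,R)$ satisfies
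$$
\|\chi_R\|_{L^2(v)}\le\|\chi_R\|_{L^2(u)}+\tfrac38\delta\le\tfrac12\|\chi_R\|_{L^2(v)}+\tfrac38\delta,
$$
and letting $R\to\infty$ gives $\|\chi\|_{L^2(v)}\le\delta$. Moreover
\begin{equation}\label{lower}
u+\C_{\lambda_\theta}v\ge c\,\lambda_\theta^{-2k}.
\end{equation}
This is clear where $\chi=0$. At any other point $x$ we have $\lambda_\theta\ge2\lambda_v$. The ball $B(x,\lambda_\theta/2)$ then has $v$-mass at least $c\lambda_v^{-p}\ge c\lambda_\theta^{-p}$, and \eqref{Cbounds} applies.

By \eqref{Cbounds} we can fix $\varepsilon=\varepsilon(d,m)>0$ with $\varepsilon\,\C_{\lambda_u}u\le u/4$. For $\rho_*\in\{u,b/2\}$, consider the two consecutive curves
$$
\rho_*+\varepsilon\big(\C_{\lambda_u}\mu^\theta-\C_{\lambda_u}u\big)\qquad\text{and}\qquad
\rho_*+\varepsilon\big(\C_{\lambda_\theta}v-\C_{\lambda_u}u\big).
$$
They are bounded below by $u/4+\varepsilon\,\C_{\lambda_u}\mu^\theta$ and by $u/4+\varepsilon\,\C_{\lambda_\theta}v$ respectively. So \eqref{key} holds along both, by \eqref{lower} for the second one. Now
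\begin{gather*}
\Big|\int\phi_0\,\partial_\theta\C_{\lambda_u}\mu^\theta\Big|\le2\iint|y-x|\,\big(\A_{\lambda_u}|\nabla\phi_0|\big)(X_\theta)\,d\pi,\\
\Big|\int\phi_0\,\partial_\theta\C_{\lambda_\theta}v\Big|\le\int\chi\,\big(\A_{\lambda_\theta}|\nabla\phi_0|\big)\,v .
\end{gather*}
By the Cauchy--Schwarz inequality, both curves have speed at most $C\delta t^\gamma$. Together they join $\rho_*$ to $\rho_*+\varepsilon\xi$, where $\xi=\C_{\lambda_1}v-\C_{\lambda_u}u$.

\step{Step 6: Exchanging $u$ for $v$} It remains to join $u+\varepsilon\xi$ to $b/2+\varepsilon\xi$. For $0\le r\le1/2$ set $\rho_{(r)}=(1-r)u+rv+\varepsilon\xi$. By \eqref{lower} with $\theta=1$,
$$
\rho_{(r)}\ge u/4+\varepsilon\,\C_{\lambda_1}v\ge c_1b,\qquad c_1=c_1(d,m)>0 .
$$
Let $\lambda=\lambda_b$ and $\eta=1/(2J)$ with $J$ an integer. The curve
$$
\rho^\theta=\rho_{(r)}+\eta\,\big[\C_\lambda\mu^\theta-\C_\lambda u+\theta\,(\mathrm{Id}-\C_\lambda)(v-u)\big]
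$$
joins $\rho_{(r)}$ to $\rho_{(r+\eta)}$. By \eqref{Cbounds} we can fix $J=J(d,m)$ so that $\rho^\theta\ge c_1b/2+\eta\,\C_\lambda\mu^\theta$. Then \eqref{key} holds with $f=b$ and $\omega=\mu^\theta$. The term $\C_\lambda\mu^\theta$ contributes at most $C\delta t^\gamma$ to the speed, as in Step 5. The last term contributes
$$
\eta\iint\big(\Phi(y)-\Phi(x)\big)\,d\pi,\qquad \Phi=\phi_0-\A_\lambda\phi_0 .
$$

Let $M(x)$ be the supremum of the averages of $|\nabla\phi_0|$ over the balls centered at $x$ with radius at most $3\lambda(x)$. On these balls $b$ is comparable to $b(x)$. The Hardy--Littlewood theorem applied to $\sqrt b\,|\nabla\phi_0|$ therefore gives
$$
\int bM^2\le C\int b|\nabla\phi_0|^2\le Ct^{2\gamma}.
$$
We claim that for all $x,y$
\begin{equation}\label{haj}
|\Phi(y)-\Phi(x)|\le C\,|y-x|\,\big(M(x)+M(y)\big).
\end{equation}
If $|y-x|\le\lambda(x)$, this inequality holds for $\phi_0$ by the classical pointwise estimate with maximal functions truncated at radius $2|y-x|$, see \cite{BH}. It also holds for $\A_\lambda\phi_0$, whose gradient is at most $CM(x)$ on $B(x,\lambda(x))$. If $|y-x|>\lambda(x)$, then $\lambda(y)\le2|y-x|$, and \eqref{haj} follows from $|\Phi|\le C\lambda M$.

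By \eqref{haj} the last term also contributes at most $C\delta t^\gamma$. So $J$ such curves join $u+\varepsilon\xi$ to $b/2+\varepsilon\xi$. Together with Step 5, this proves \eqref{main}.

\step{Step 7: Optimality} If $p>2$, then $W_2(B_t,B_{t+1})$ is a multiple of $(t+1)^\beta-t^\beta$, which grows like $t^\gamma$. For $p\le2$ we perturb the tail of the Barenblatt solution. In this step constants may depend on the perturbation.

Fix $\varepsilon\in(0,1)$, and let $q=d-1+p/2$, $\ell=(q^2+4\varepsilon^2)/(2p)$ and $y=\log|x|-\beta\log t$. For $t\ge1$ define
$$
\underline w=t^{-\ell}e^{-qy}\sin^2\big(\varepsilon(y-y_0)\big)\qquad\text{on }\Omega=\{y_0\le y\le y_0+\pi/\varepsilon\},
$$
and $\underline w=0$ elsewhere. On $\Omega$ we compute
\begin{equation}\label{sub}
\frac{|x|^2}{2p}\Delta\underline w-t\,\partial_t\underline w=\frac{\varepsilon^2}p\,t^{-\ell}e^{-qy},\qquad |x|^2|\Delta\underline w|\le C\,t^{-\ell}e^{-qy},
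\end{equation}
with $C$ independent of $y_0$. Take a nonnegative $w_1\in C_c^\infty(\rr^d)$ with $w_1\ge\underline w(1,\cdot)$. For small $\eta>0$, let $v_t=S_{t-1}(B_1+\eta\Delta w_1)$. Steps 2 and 3, applied to the linear interpolation with $g=h=B_1$, show that $W_2(B_2,v_2)$ is finite.

For $r>0$ the solution starting from $rB_1$ at time $1$ is $rB_{1+r^{m-1}(t-1)}$. So comparison and \eqref{AB} give $v_t/B_t=1+O(\eta)$, uniformly in $x$ and $t\ge1$. The function
$$
w=\eta w_1+\int_1^t(v_s^m-B_s^m)\,ds
$$
is $O(|x|^{2-2k})$ at infinity, locally uniformly in time. It solves $\Delta w=v_t-B_t$ and $\partial_tw=\bar a\Delta w$, where $\bar a=(1+O(\eta))\,mB_t^{m-1}$. In particular $w\ge0$. By \eqref{bar},
$$
\bar a=\frac{|x|^2}{2pt}\big(1+O(e^{-2y_0})\big)\big(1+O(\eta)\big)\qquad\text{on }\Omega .
$$
Choose $y_0$ large and then $\eta$ small. By \eqref{sub}, $\underline w$ is then a subsolution of this linear equation on $\Omega$, so $w\ge\eta\underline w$.

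Let $\psi_1$ be a Newtonian potential whose Laplacian is a nonnegative function in $C_c^\infty(\rr^d)$, positive on the support of $\underline w(1,\cdot)$. It is Lipschitz and grows at most logarithmically. With $\psi=t^\beta\psi_1(t^{-\beta}\cdot)$,
$$
C\,W_2(B_t,v_t)\ge\int\psi\,(v_t-B_t)=\int w\,\Delta\psi\ge c\,t^{\beta(d-1)-\ell}=c\,t^{\gamma-2\varepsilon^2/p}.
$$
The integration by parts is justified by a cutoff at radius $R$, with error $O(R^{-p}\log R)$. As $\varepsilon$ is arbitrary, the exponent in \eqref{main} cannot be lowered. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{th2}.}

By scaling we take $t=T=1$, so that $\Theta=(1+\sigma)^{1-1/(2\beta)}$. Here $\gamma=\beta-1$. For the upper bound we prove that, for all $0<\tau\le1$,
\begin{equation}\label{goal}
W_2(S_1\mu,S_1\nu)\le C\big(\delta\,\tau^{1-\beta}+\tau\,\Sigma^{1-1/(2\beta)}\big),\qquad \Sigma=1+\sigma+\delta .
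\end{equation}
The result then follows by choosing $\tau=\min(1,(\delta/\Theta)^{1/\beta})$.

By narrow continuity of $S_1$ and lower semicontinuity of $W_2$, it is enough to treat finitely supported measures. So we consider finitely many particles of masses $M_i$, moving from $x_i$ to $y_i$, with $D_i=|y_i-x_i|$ and $\sum M_iD_i^2\le\delta^2$. We put the origin at the mean of $\mu$. Let $G$ be the standard Gaussian density and $G_r=r^{-d}G(\cdot/r)$. We shall spread each particle to a radius $r_i$, translate it, and concentrate it again.

\step{Step 1: Moving heavy groups of Gaussians} Let $0<\tau'\le1$, and let $I$ be a set of particles with centers $z_i$ and radii $s_i$. Assume that, for each $i\in I$, the particles of $I$ with radius $s_i$ and center within $Cs_i$ of $z_i$ have total mass at least $(\tau')^ks_i^{-p}$. If $\rho\ge\sum_IM_iG_{s_i}(\cdot-z_i)$, then every test function for $\rho$ satisfies
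\begin{equation}\label{gauss}
\sum_{i\in I}M_iD_i\int(1+|z|)\,G(z)\,|\nabla\phi_0(z_i+s_iz)|\,dz\le C\,\delta\,(\tau')^{1-\beta}.
\end{equation}

Indeed, $2\gamma(1-m)=\frac{2(d-p)}{p(d+p)}<1$ because $p>2$. So we can fix $\alpha,q\in(0,1)$ with $2\gamma\alpha<1$ and $\alpha q>1-m$. Writing $z=(x-z_i)/s_i$, let $g_i=M_iG_{s_i}(x-z_i)$ and $h_i=g_ie^{-q|z|^2/2}$. The assumption on the masses gives
$$
g^{m-1}\le C\,\frac{s_i^2}{\tau'}\,e^{(1-m)(|z|+C)^2/2}.
$$
Moreover $\Delta g_i^m=s_i^{-2}(m^2|z|^2-md)\,g_i^m$ and $|\nabla h_i|\le2|z|\,h_i/s_i$. Hence \eqref{hyp} holds with $\tau'$ in place of $\tau$. Since $q<1$, the function $(1+|z|)^2G(z)e^{q|z|^2/2}$ is integrable. Then \eqref{gauss} follows from \eqref{layer} and the Cauchy--Schwarz inequality.

\step{Step 2: Choosing the radii} We use a stopping time argument over the scales $r\in2^{\mathbb Z}$, taken in increasing order. In each dyadic cube $Q$ of side $r$, consider the particles not yet stopped for which $x_i\in Q$ and $D_i\le r$. If their total mass is at least $\tau^kr^{-p}$, stop them all and set $r_i=r$. Nothing happens at small scales, and every particle is eventually stopped.

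Call a particle \emph{short} if $D_i\le r_i/2$, and \emph{long} otherwise. A short particle with $r_i=r$ was already considered at scale $r/2$, and was not stopped there. Therefore:
\begin{enumerate}
\item[i)] the short particles with $r_i=r$ and $x_i$ in a given cube of side $r$ have total mass at most $C\tau^kr^{-p}$.
\end{enumerate}
Since $D_i\le r_i$, the same holds with $y_i$ in place of $x_i$. Let $x_i^\theta=(1-\theta)x_i+\theta y_i$. Looking at the particles stopped together with $i$, we also have:
\begin{enumerate}
\item[ii)] the particles $j$ with $r_j=r_i$ and $|x_j^\theta-x_i^\theta|\le(\sqrt d+2)r_i$ have total mass at least $\tau^kr_i^{-p}$.
\end{enumerate}
By ii) and \eqref{gauss}, the translation curve $\sum M_iG_{r_i}(\cdot-x_i^\theta)$ has speed at most $C\delta\tau^{1-\beta}$.

\step{Step 3: Spreading} Consider now $\rho^\theta=\sum M_iG_{\theta r_i}(\cdot-x_i)$ for $0<\theta\le1$, and fix $\theta$. Group together the long particles which have the same radius $r$ and whose centers lie in the same cube of a grid of mesh $\theta r$. Call a particle \emph{heavy} if it belongs to a group of mass at least $\tau^kr^{-p}$. Call all the other particles, long or short, \emph{light}.

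With $\tau'=\theta^{1/\beta}\tau$ we have $\tau^kr^{-p}=(\tau')^k(\theta r)^{-p}$. So \eqref{gauss} applies to the heavy particles, with $s_i=\theta r_i$. As $r_i<2D_i$ for them, their contribution to the speed is at most
\begin{equation}\label{heavy}
C\,\theta^{1/\beta-1}\,\delta\,\tau^{1-\beta}.
\end{equation}

Let $\rho_{[r]}$ be the part of $\rho^\theta$ coming from the light particles with $r_i=r$. Since $\partial_\theta G_{\theta r}=\theta r^2\Delta G_{\theta r}$, the light part of $\partial_\theta\rho^\theta$ is $\Delta F$ with $F=\theta\sum_rr^2\rho_{[r]}$. By i) and the definition of light particles, those with $r_i=r$ have mass at most $C\tau^kr^{-p}$ in any cube of side $\theta r$. Hence $\rho_{[r]}\le C\theta^{-d}\tau^kr^{-2k}$. Splitting the dyadic sum at any $\ell>0$ gives
$$
F\le\theta\,\big(\ell^2\rho^\theta+C\theta^{-d}\tau^k\ell^{2-2k}\big).
$$
At each point choose $\ell^2=\tau(\theta^d\rho^\theta)^{m-1}$. Since $d(1-m)=2-1/\beta$, we obtain
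\begin{equation}\label{F}
0\le F\le C\,\theta^{1/\beta-1}\,\tau\,(\rho^\theta)^m .
\end{equation}
For large $L$ the periodic array of particles obeys the same mass bounds, so \eqref{F} also holds for the periodized functions.

To use \eqref{A2} we need a bound on the entropy. As $p>2$, H\"older's inequality gives
\begin{equation}\label{moment}
\int\rho^m\le C\Big(\int|x|^2\rho\Big)^{1-1/(2\beta)}
\end{equation}
for every probability density $\rho$. Let $Y=\sum M_ir_i^2$. Long particles contribute at most $4\delta^2$ to $Y$. Short ones contribute at most $\int F$ at $\theta=1$. By \eqref{F} and \eqref{moment},
$$
Y\le4\delta^2+C(\sigma^2+Y)^{1-1/(2\beta)},
$$
whence $Y\le C\Sigma^2$. So $\rho^\theta$ has second moment at most $C\Sigma^2$.

Along the flow on $\TT$, let $m_2(t)=\int\mathrm{dist}(x,0)^2\rho_t^\theta$. We have $\Delta\,\mathrm{dist}(\cdot,0)^2\le2d$ in the sense of distributions, and \eqref{moment} holds on the fundamental cube. Thus $m_2'\le Cm_2^{1-1/(2\beta)}$. It follows that $m_2(1)\le C\Sigma^2$ and $\int(\rho_1^\theta)^m\le C\Sigma^{2-1/\beta}$. By \eqref{A2} and \eqref{F}, the light particles contribute at most
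\begin{equation}\label{light}
C\,\theta^{1/\beta-1}\,\tau\,\Sigma^{1-1/(2\beta)}
\end{equation}
to the speed.

The bounds \eqref{heavy} and \eqref{light} are integrable at $\theta=0$. We apply \eqref{length} on $[\theta_0,1]$ and let $\theta_0\to0$, so that $\rho^{\theta_0}\to\mu$ narrowly. This bounds $W_2(S_1\mu,S_1\rho^1)$ by the right-hand side of \eqref{goal}. The same argument applies with $y_i$ in place of $x_i$. Adding the translation curve of Step 2 proves \eqref{goal}.

\step{Step 4: The lower bound} Translations give $\omega_1(\delta,\sigma)\ge\delta$. For the other term we compare a solution made of many bumps with its own translate in time.

Let $J\ge1$ be an integer, $R=J^{d/p}$ and $K\ge4$. Let $\mu$ be uniform on the $J^d=R^p$ points $x_i$ of a cubic grid of mesh $KR$, and let $u_t=S_t\mu$. Denote by $\Omega_r$ the $r$-neighbourhood of these points. By \eqref{HPb} and H\"older's inequality,
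\begin{equation}\label{nearfar}
\int_{\rr^d\setminus\Omega_r}u_t^m\le CR^p\,t^{k-1}r^{2-p},\qquad \int_{\Omega_r}u_t^m\le C(R^pr^d)^{1-m}.
\end{equation}
Taking $r=Rt^\beta$ gives $\int u_t^m\le CR^2t^{2\beta-1}$. The velocity field of $u_t$ is $k\nabla a$, and by \eqref{AB} its squared $L^2(u_t)$ norm is at most $Ct^{-1}\int u_t^m$. Hence
$$
W_2(\mu,u_\tau)\le C_1R\,\tau^\beta,\qquad \tau>0 .
$$

By comparison $u_t\ge R^{-2k}B_t((\cdot-x_i)/R)$ for each $i$. So $\int_{\Omega_R}u_t^m\ge cR^2$ for $1\le t\le2$. Fix $\Psi\in C_c^\infty(B(0,1/2))$ with $\Delta\Psi=1$ on $B(0,1/4)$, and let $\psi=(KR)^2\sum_i\Psi((\cdot-x_i)/(KR))$. By \eqref{nearfar} with $r=KR/4$,
$$
\frac d{dt}\int\psi\,u_t=\int u_t^m\,\Delta\psi\ge\big(c-CK^{2-p}\big)R^2,\qquad 1\le t\le2 .
$$
As $p>2$, we can fix $K=K(d,m)$ so that the right-hand side is at least $cR^2/2$. Since $\psi$ is $CR$-Lipschitz, we get $W_2(u_1,u_{1+\tau})\ge cR\tau$ for $0<\tau\le1$.

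Take the largest $J$ with $\sqrt d\,K(J-1)J^{d/p}\le\sigma$. Then $\mathrm{Var}(\mu)\le\sigma^2$. Moreover $J^{2\beta}$ is comparable to $1+\sigma$, so $R=J^{2\beta-1}$ is comparable to $\Theta$. If $\delta\le C_1R$, choose $\nu=u_\tau$ with $\tau=(\delta/(C_1R))^{1/\beta}$. This gives $\omega_1(\delta,\sigma)\ge c\,\Theta^{1-1/\beta}\delta^{1/\beta}$. If $\delta>C_1R$, the same bound follows from $\omega_1(\delta,\sigma)\ge\delta$. \hfill$\Box$

\medskip

\begin{remark}
If some $S_t$ with $t>0$ were Lipschitz for $W_2$, scaling would give \eqref{main} with exponent $0$. By Theorem \ref{th1} this is impossible for $0<p<d$. For power nonlinearities in the range considered here, McCann's condition is therefore necessary on the whole space, and even for stability with an arbitrary constant. This complements the necessity part of \cite{BC}.
\end{remark}

\begin{remark}
When $p\ge d$, the integrand in \eqref{bochner} is nonnegative, which is the usual proof of \eqref{contraction}. When $p<d$, the exponent $\gamma$ comes instead from \eqref{Eprime} and the first two inequalities in \eqref{AB}. The Barenblatt solution saturates the first everywhere and the second at infinity. This explains why its spectrum controls the linearization around all other solutions. The Aronson--B\'enilan inequality was used in this range of exponents, for the decay of the entropy, by J.~A.~Carrillo and J.~L.~V\'azquez \cite{CV}. The potential $w$ in the optimality proof is in the spirit of \cite{KM}. Our argument uses the homogeneity of the equation and does not identify the best constant in \eqref{main}. That constant, and the extension to general nonlinearities, are left open.
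\end{remark}

\end{document}
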